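\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[The Darling--Erd\H{o}s Constants]{The Darling--Erd\H{o}s Constants,
and an Integral Test Under Finite Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Darling--Erd\H{o}s theorem, lower classes, integral test, coupling}
\subjclass[2020]{60F15, 60G70, 60G50}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{DE}{The Darling--Erd\H{o}s Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\begin{abstract}
We compute both constants of the Darling--Erd\H{o}s conjecture for every
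random walk with mean zero and variance one. We also decide, by one integral
test, whether an arbitrary sequence is eventually exceeded by the running
maximum of the normalized sums. Finally, we show that a finite
$\liminf$ constant forces the variance to be finite under slightly more than a
first moment, but not in general.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Consider a random walk $S_n:=\xi_1+\cdots+\xi_n$ with i.i.d.\ real steps, and put
\[
 U_n:=\max_{1\le k\le n}\frac{S_k}{k^{1/2}}\qquad(n\ge1).
\]
Unless the contrary is stated, we assume that
\begin{equation}\label{M}
 \E[\xi_1]=0\quad\text{and}\quad\E[\xi_1^2]=1 .
\end{equation}
We write $\log x:=\ln(x\vee e)$, denote its $k$th iterate by $\log_k$, and set
\begin{align*}
 a(x)&:=(2\log_2x)^{1/2}, & b(x)&:=2\log_2x+\tfrac12\log_3x,\\
 \delta(x)&:=\E[\xi_1^2;\ \xi_1^2>x], & \sigma^2(x)&:=\max\{1-\delta(x),\tfrac12\}.
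\end{align*}
The law of the iterated logarithm (LIL) gives $\limsup_n U_n/a(n)=1$ a.s.
Assuming a third moment, Darling and Erd\H{o}s (1956) proved that
\begin{equation}\label{DE}
 \lim_{n\to\infty}\P\{a(n)U_n-b(n)\le x\}=\exp\left(-(4\pi)^{-1/2}e^{-x}\right).
\end{equation}
The optimal condition for their theorem, $\delta(x)=o(1/\log_2x)$, is due to
Einmahl (1989). Under \eqref{M} alone one must normalize by truncated
variances; see Einmahl (1989) and Dierickx and Einmahl (2018).

The almost sure fluctuations in \eqref{DE} are measured by
\[
 c_1:=\limsup_{n\to\infty}\frac{a(n)U_n-b(n)}{\log_4n},\qquad
 c_2:=-\liminf_{n\to\infty}\frac{a(n)U_n-b(n)}{\log_4n}.
\]
Deleting finitely many terms from the maximum does not change these quantities.
By the Hewitt--Savage law they are therefore constants in $[-\infty,\infty]$,
whatever the law of $\xi_1$.

\begin{DE}
Both $c_1$ and $c_2$ lie in $(0,\infty)$.
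\end{DE}

Khoshnevisan and Levin (2005, Theorem 1.2) showed that $c_1=\infty$ and $c_2=1$
when \eqref{M} holds and $\E[\xi_1^2\log_2|\xi_1|]<\infty$. To our knowledge this
has remained the best result on $c_2$. Our first theorem dispenses with the
extra moment.

\begin{theorem}\label{thm:c}
Under \eqref{M}, with $\inf\varnothing:=\infty$,
\begin{align}
 c_1&=\inf\left\{c\in\mathbb R:\ \int_1^\infty
   \frac{dx}{x(\log x)^{1/\sigma^2(x)}(\log_3x)^c}<\infty\right\},\label{c1}\\
 c_2&=1+\limsup_{x\to\infty}\frac{\delta(x)\log_2x}{\log_4x}.\label{c2}
\end{align}
\end{theorem}

In particular, $c_2=1$ if and only if $\delta(x)=o(\log_4x/\log_2x)$.
Other values do occur. If $\delta(x)=\theta\log_4x/\log_2x$ for large $x$, then
$(c_1,c_2)=(\infty,1+\theta)$. If $\delta(x)=(\log_3x+\theta\log_4x)/\log_2x$ for
large $x$, then $(c_1,c_2)=(1-\theta,\infty)$. Thus either half of the conjecture
can be true. The two halves are never true together, even without \eqref{M}.

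\begin{corollary}\label{cor}
There is no i.i.d.\ sequence for which $c_1$ and $c_2$ are both real numbers.
\end{corollary}

Formula \eqref{c1} belongs with the upper-class test of Feller (1946), which is
known under \eqref{M}; see Einmahl (1989) and Dierickx and Einmahl (2018,
Theorem 2.4). Formula \eqref{c2} comes from the following lower-class
counterpart of that test, which is our main result. For $1\le n\le\infty$ and
$u>0$ let
\[
 \Lambda(n,u):=\int_1^n\frac{u}{(8\pi)^{1/2}\sigma(x)}
 \exp\left(-\frac{u^2}{2\sigma^2(x)}\right)\frac{dx}{x}.
\]
Let $\psi(x):=(1+x)e^{-x}$ and $\psi(\infty):=0$.

\begin{theorem}\label{thm:test}
Assume \eqref{M}. Given any real sequence $\{u_n\}_{n=1}^\infty$, define
\[
 n(u):=\inf\{n\ge1:\ u_n\ge u\},\qquad
 \K:=\int_1^\infty\psi\big(\Lambda(n(u),u)\big)\,u\,du .
\]
Then
\[
 \P\{U_n\le u_n\text{ infinitely often}\}=
 \begin{cases}0&\text{if }\K<\infty,\\ 1&\text{if }\K=\infty.\end{cases}
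\]
\end{theorem}

The closest earlier result is the test of Khoshnevisan and Levin (2005, Section
3) for the Ornstein--Uhlenbeck (OU) process, in which the gauge function is
monotone and satisfies a regularity condition. For maxima of i.i.d.\ variables,
Klass (1984, 1985) treated arbitrary boundaries. The variables that arise here
are not identically distributed, and this affects the answer. The next theorem
says exactly when.

\begin{theorem}\label{thm:gauss}
Assume \eqref{M}. Theorem \ref{thm:test} remains true for all sequences
$\{u_n\}$, with $(8\pi)^{-1/2}ue^{-u^2/2}\ln n$ in place of $\Lambda(n,u)$, if and
only if
\begin{equation}\label{G}
 \delta(x)=O\left(\frac1{\log_2x\,\log_3x}\right)\qquad(x\to\infty).
\end{equation}
Equivalently, \eqref{G} is necessary and sufficient for $U$ to have the same
lower-class sequences as it has for standard normal steps.
\end{theorem}

\begin{remark}
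The condition $\E[\xi_1^2\log_2|\xi_1|]<\infty$ does not imply \eqref{G}. To see
this, let the tail of $\xi_1$ consist of atoms at $\pm x_i$ that contribute
$1/(i^2\log_2x_i)$ to the variance, where $\log_3x_i=i^3$.
\end{remark}

It remains to ask whether \eqref{M} is itself necessary. Martikainen (1980)
proved that for an arbitrary random walk,
\begin{equation}\label{Mart}
 \limsup_{n\to\infty}\frac{S_n}{n^{1/2}a(n)}=1\text{ a.s.}
 \quad\text{if and only if \eqref{M} holds.}
\end{equation}
One might expect, by analogy, that $c_2=1$ implies \eqref{M}. This is false, but
only for laws whose right tail is barely integrable.

\begin{theorem}\label{thm:conv}
Do not assume \eqref{M}.
\begin{enumerate}
\item[(i)] Suppose that for some $\e>0$,
\begin{equation}\label{weak}
 \E\left[\xi_1^+\exp\left((\log\xi_1^+)^\e\right)\right]<\infty .
\end{equation}
If $c_2$ is a real number, then \eqref{M} holds.
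\item[(ii)] Let $c\in\mathbb R$, and let $\e:[0,\infty)\to(0,1]$ decrease to zero.
There is a law, bounded below, for which $c_2=c$, $\E[\xi_1]=0$,
$\E[\xi_1^2]=\infty$, and
$\E[|\xi_1|\exp((\log|\xi_1|)^{\e(|\xi_1|)})]<\infty$.
\end{enumerate}
\end{theorem}

Our route to Theorem \ref{thm:test} has two parts. In Section 2 we place $U$
between two maxima of independent variables. For this we use the strong
approximation of Dierickx and Einmahl (2018), together with the decomposition of
the OU process at inverse local times from Khoshnevisan, Levin, and Shi (2005)
and Khoshnevisan and Levin (2005). In Section 3 we prove a test for such maxima
by counting the fixed points of a random monotone map. The theorems are deduced
in Sections 4 and 5.

Below, $C$ is a positive constant that may change from line to line, and
$f\asymp g$ means that $f/C\le g\le Cf$.

\section{A Coupling for Normalized Sums}

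It is convenient to use the variables $t=\ln n$ and $v=u^2/2$. Define
\[
 \gamma(t):=\sigma^{-2}(e^t),\qquad \eta(t):=\gamma(t)-1,\qquad
 p(v):=\left(\frac v{4\pi}\right)^{1/2}e^{-v},
\]
and
\[
 H(t,v):=\int_0^tp(v\gamma(s))\,ds .
\]
Then $\Lambda(n,u)=H(\ln n,u^2/2)$. The function $\gamma$ takes values in $[1,2]$
and decreases to $1$, and $p$ decreases on $[\frac12,\infty)$. Hence, for $v\ge1$,
\begin{equation}\label{Hbd}
 \tfrac t2\,p(v\gamma(t/2))\le H(t,v)\le t\,p(v\gamma(t)),\qquad
 p(v\gamma)=\gamma^{1/2}e^{-v\eta}p(v).
\end{equation}

We quote two results. The first is Theorem 2.3(b,c) of Dierickx and Einmahl
(2018), in dimension one and with truncation level $n^{1/2}$. Under \eqref{M},
the walk can be constructed together with a Brownian motion $B$ so that, a.s.,
for all large $k$,
\begin{equation}\label{SA}
 \frac{|S_k|\vee|B_k|}{k^{1/2}}\ge\frac43(\log_2k)^{1/2}
 \quad\Longrightarrow\quad
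 \frac{|S_k-\sigma(k)B_k|}{k^{1/2}}\le\frac2{\log_2k}.
\end{equation}

The second concerns the OU process $X_t:=e^{-t/2}B(e^t)$, $t\ge0$. Let $\tau$ be
the right-continuous inverse of its occupation density at zero. Let $M_j$ be the
maximum of $X$ on $[\tau(j-1),\tau(j)]$, and put $Z_j:=M_j^2/2$. The $M_j$ are
positive and i.i.d., and by Proposition 2.2 of Khoshnevisan, Levin, and Shi
(2005),
\[
 \P\{Z_1\le v\}=e^{-r(v)},\qquad\text{where}\quad
 \frac1{r(v)}:=2\int_0^{(2v)^{1/2}}e^{y^2/2}\,dy .
\]
Moreover, the increments $\tau(j)-\tau(j-1)$ are i.i.d., with mean
$\mu:=(2\pi)^{1/2}$ and finite variance (Khoshnevisan and Levin, 2005, proof of
Proposition 2.2). Therefore $\tau(j)=\mu j+o(j^{2/3})$ a.s. Elementary
asymptotics give
\begin{equation}\label{r}
 r(v)=\mu p(v)(1+O(1/v)),\qquad -r'(v)/r(v)\to1\qquad(v\to\infty).
\end{equation}

Now set $t_j^\pm:=\mu j\pm j^{2/3}$ and, with $\max\varnothing:=0$,
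\[
 Y^\pm(t):=\max\left\{\frac{Z_j}{\gamma(t_j^\pm)}:\ j\ge1,\ t_j^\mp\le t\right\},
 \qquad V_n:=\tfrac12(U_n\vee0)^2 .
\]

\begin{theorem}\label{coupling}
Almost surely, $V_n\sim\log_2n$, and for all large $n$,
\[
 Y^-(\ln n)-6V_n^{-1/2}\le V_n\le Y^+(\ln n)+6V_n^{-1/2}.
\]
\end{theorem}

\begin{proof}
Let $W(t):=\sup_{0\le s\le t}\sigma(e^s)X_s$. By \eqref{r} and the
Borel--Cantelli lemma, $\max_{j\le m}Z_j\sim\ln m$ a.s. Since $\tau(j)\sim\mu j$
and $\sigma\to1$, it follows that $W(\ln n)\sim a(n)$ a.s. We claim that
\begin{equation}\label{UW}
 |U_n-W(\ln n)|\le3/\log_2n\qquad\text{eventually, a.s.}
\end{equation}

Choose $x\in[1,n]$ with $\sigma(x)B_x/x^{1/2}\ge W(\ln n)-1/n$, and let
$k:=\lceil x\rceil$. Then $k\to\infty$ with $n$. The oscillation of $B_y/y^{1/2}$
over $[k-1,k]$ is eventually at most $k^{-1/3}$, so that
\[
 \sigma(k)B_k/k^{1/2}\ge W(\ln n)-n^{-1}-k^{-1/3}=(1+o(1))a(n).
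\]
The LIL for $B$ now forces $\log_2k\sim\log_2n$. Because $2^{1/2}>4/3$,
\eqref{SA} applies to $k$. It gives $U_n\ge W(\ln n)-3/\log_2n$.

Next choose $k\le n$ with $S_k/k^{1/2}=U_n$. We have just seen that
$U_n\ge(1+o(1))a(n)$. Thus $\log_2k\sim\log_2n$ by the LIL for $S$, and \eqref{SA}
gives $U_n\le W(\ln n)+3/\log_2n$. This proves \eqref{UW}. Consequently
$V_n\sim\log_2n$, and eventually $|V_n-\frac12W(\ln n)^2|\le6V_n^{-1/2}$.

For all large $j$ we have $[\tau(j-1),\tau(j)]\subset[t_j^-,t_j^+]$. The supremum
of $\sigma(e^s)X_s$ over $[\tau(j-1),\tau(j)]$ then lies between
$\gamma(t_j^-)^{-1/2}M_j$ and $\gamma(t_j^+)^{-1/2}M_j$. Since $W(t)\to\infty$,
bounded time intervals and finitely many $j$ can be ignored. Hence
$Y^-(t)\le\frac12W(t)^2\le Y^+(t)$ for all large $t$, which completes the proof.
\end{proof}

We have $\P\{Y^\pm(t)\le v\}=\exp(-H^\pm(t,v))$, where
\[
 H^\pm(t,v):=\sum_{j:\ t_j^\mp\le t}r(v\gamma(t_j^\pm)).
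\]
The following lemma shows that an integral test cannot distinguish $H^\pm$ from
$H$. Its proof uses a simple observation. For fixed $A>0$ and large $v$,
uniformly in $x,y\ge0$,
\begin{equation}\label{obs}
 |x-y|\le A\left(1+\frac x{\ln v}\right)\quad\Longrightarrow\quad
 \psi(x)+v^{-2}\asymp\psi(y)+v^{-2}.
\end{equation}
Indeed, if $x\le4\ln v$, then $|x-y|\le5A$, and we use $|(\ln\psi)'|\le1$.
Otherwise $x$ and $y$ both exceed $3\ln v$, and $\psi(3\ln v)\le v^{-2}$.

\begin{lemma}\label{hazard}
For large $v$, uniformly in $t\ge0$ and $|w-v|\le v^{-1/3}$,
\[
 \psi(H^\pm(t,w))+v^{-2}\asymp\psi(H(t,v))+v^{-2}.
\]
\end{lemma}

\begin{proof}
The function $f(s):=p(v\gamma(s))$ is non-decreasing, with $0\le f\le p(v)$.
By \eqref{r}, $r(w\gamma(s))=\mu f(s)(1+O(v^{-1/3}))$ uniformly in $s$. Every $j$
with $t_j^\mp\le t$ satisfies $|t_j^\pm-\mu j|=O(t^{2/3})$. So, uniformly over
half-lines $I\subset[0,\infty)$,
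\[
 \mu\,\#\{j:\ t_j^\pm\in I,\ t_j^\mp\le t\}=|I\cap[0,t]|+O(1+t^{2/3}).
\]
Take $I=\{f>\lambda\}$ and integrate over $0<\lambda<p(v)$. The result is
\[
 H^\pm(t,w)=(1+O(v^{-1/3}))H(t,v)+O\big((1+t^{2/3})p(v)\big).
\]
For $t\le t_*:=e^{5v/4}$ the last term is $O(1)$, and \eqref{obs} applies. By
\eqref{Hbd}, $H(t_*,v)=e^{v/4+o(v)}$, and the same then holds for $H^\pm(t_*,w)$.
For $t>t_*$, monotonicity in $t$ shows that both values of $\psi$ are at most
$v^{-2}$.
\end{proof}

\section{An Integral Test for Independent Maxima}

Let $Y_1,Y_2,\ldots$ be independent real random variables. Suppose that
$\P\{Y_j\le v\}=e^{-r_j(v)}$ for $v\ge v_0$, where each $r_j$ is positive and
continuously differentiable, and
\begin{equation}\label{rj}
 \tfrac12\le-r_j'(v)/r_j(v)\le4\qquad(j\ge1,\ v\ge v_0).
\end{equation}
Given a non-decreasing function $m:[v_0,\infty)\to\{1,2,\ldots\}$, define
\[
 \Phi(v):=\max_{j\le m(v)}Y_j,\qquad h(v):=\sum_{j\le m(v)}r_j(v).
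\]

\begin{proposition}\label{indep}
The event $F:=\{\Phi(v)\le v\text{ for arbitrarily large }v\}$ has probability
zero if $\int_{v_0}^\infty\psi(h(v))\,dv<\infty$, and probability one otherwise.
\end{proposition}

\begin{proof}
A point $v>v_0$ is fixed by $\Phi$ when some $Y_j$ with $j\le m(v)$ equals $v$
and the others are at most $v$. Almost surely there are no ties above $v_0$.
The expected number of fixed points in an interval is therefore the integral
over that interval of
\[
 \rho(v):=e^{-h(v)}\sum_{j\le m(v)}|r_j'(v)| .
\]
By \eqref{rj}, $\frac12he^{-h}\le\rho\le4he^{-h}$.

Suppose that $\int\psi(h)<\infty$. Then $\Phi$ has finitely many fixed points,
a.s. Also, $h(v_i)\to\infty$ along some sequence $v_i\to\infty$. Since
$\P\{\Phi(v)\le v\}=e^{-h(v)}$, we can a.s.\ find $v>v_0$, larger than every fixed
point, with $\Phi(v)>v$. If $\Phi(w)\le w$ for some $w>v$, then the
non-decreasing function $\Phi$ maps $[v,w]$ into itself, and so has a fixed point
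there. This is impossible, whence $\P(F)=0$.

Now suppose that $\int\psi(h)=\infty$. As $F$ is a tail event of $\{Y_j\}$, it is
enough to show that $\P(F)>0$. We have $\P(F)\ge\limsup_{v\to\infty}e^{-h(v)}$, so
we may assume that $h\to\infty$. In that case $\int\rho=\infty$.

If $v<w$ are both fixed, then $w$ is the maximum of the $Y_j$ with
$m(v)<j\le m(w)$, and these variables are independent of $\Phi(v)$. Thus pairs
of fixed points have intensity
\[
 \rho_2(v,w):=\rho(v)\,e^{-D}\sum_{m(v)<j\le m(w)}|r_j'(w)|\le4\rho(v)De^{-D},
\]
where $D:=\sum_{m(v)<j\le m(w)}r_j(w)$. Put $x:=w-v$. By \eqref{rj},
\[
 h(w)-e^{-x/2}h(v)\le D\le h(w),
\]
and hence
\begin{equation}\label{pair}
 \rho_2(v,w)\le8\rho(v)\rho(w)\exp\left(e^{-x/2}h(v)\right).
\end{equation}
We distinguish three cases.
\begin{enumerate}
\item If $x\le1$, then $\rho_2\le4\rho(v)$, because $De^{-D}\le1$.
\item If $h(v)\le e^{x/2}$, then $\rho_2\le8e\,\rho(v)\rho(w)$ by \eqref{pair}.
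\item If $x>1$ and $h(v)>e^{x/2}$, then \eqref{pair} and $e^{-1/2}<2/3$ give
\[
 \rho_2\le32\rho(w)h(v)e^{-h(v)/3}\le C\rho(w)/h(v)\le C\rho(w)e^{-x/2}.
\]
\end{enumerate}
In every case,
\[
 \rho_2(v,w)\le C\rho(v)\rho(w)+C(\rho(v)+\rho(w))e^{-(w-v)/2}.
\]
Let $N_L\le m(L)$ count the fixed points in $(v_0,L]$. Integrating, we find that
$\E[N_L^2]\le C(\E N_L)^2+C\,\E N_L$. Since $\E N_L\to\infty$, the Paley--Zygmund
inequality bounds $\P\{N_L\ge\frac12\E N_L\}$ away from zero for large $L$. With
positive probability, then, the set of fixed points is unbounded, and $F$ occurs.
\end{proof}

\section{Proofs of Theorems \ref{thm:c}, \ref{thm:test}, and \ref{thm:gauss}}

\begin{proof}[Proof of Theorem \ref{thm:test}]
If $\sup_nu_n<\infty$, then the integrand of $\K$ vanishes for large $u$, and the
probability is zero because $U_n\to\infty$. Assume that $\sup_nu_n=\infty$. Then
$T(v):=\ln n((2v)^{1/2})$ is finite, non-decreasing, and unbounded, and
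\begin{equation}\label{K}
 \K=\int_{1/2}^\infty\psi\big(H(T(v),v)\big)\,dv .
\end{equation}
Up to a null set,
\[
 F:=\{U_n\le u_n\text{ infinitely often}\}
 =\{U_{n(u)}\le u\text{ for arbitrarily large }u\}.
\]
Indeed, if $U_n\le u_n$, then $u:=u_n$ satisfies $n(u)\le n$, so
$U_{n(u)}\le U_n\le u$. These values of $u$ are unbounded, since $U_n\to\infty$.
Conversely, $U_{n(u)}\le u$ implies $U_{n(u)}\le u_{n(u)}$, and $n(u)\to\infty$.

The functions $g_\pm(v):=v\pm6v^{-1/2}$ are ultimately increasing. By Theorem
\ref{coupling}, up to null sets,
\begin{align*}
 F&\supset\{Y^+(T(v))\le g_-(v)\text{ for arbitrarily large }v\},\\
 F&\subset\{Y^-(T(v))\le g_+(v)\text{ for arbitrarily large }v\}.
\end{align*}
Apply Proposition \ref{indep} to $Y_j:=Z_j/\gamma(t_j^\pm)$, with
\[
 m(g_\mp(v)):=\#\{j:\ t_j^\mp\le T(v)\}.
\]
Condition \eqref{rj} follows from \eqref{r} and $1\le\gamma\le2$. Since
$g_\mp'\to1$, each event on the right has probability zero or one according as
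the corresponding integral
\[
 \int^\infty\psi\big(H^\pm(T(v),g_\mp(v))\big)\,dv
\]
converges or diverges. By Lemma \ref{hazard}, both integrals converge or diverge
together with \eqref{K}.
\end{proof}

For real $c$ define
\[
 \phi_c(x):=\frac{b(x)+c\log_4x}{a(x)},\qquad
 v_c(t):=\log t+\tfrac12\log_2t+c\log_3t .
\]
Both functions ultimately increase to infinity, and
\begin{equation}\label{phi}
 \tfrac12\phi_c(x)^2=v_c(\ln x)+o(1)\qquad(x\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:c}]
We begin with \eqref{c2}. The $\limsup$ in that formula equals
\[
 \kappa:=\limsup_{t\to\infty}\frac{\eta(t)\log t}{\log_3t}.
\]
It suffices to show that for $u_n:=\phi_{-c}(n)$ we have $\K<\infty$ when
$c>1+\kappa$, and $\K=\infty$ when $c<1+\kappa$. By \eqref{phi},
$v=v_{-c}(T(v))+o(1)$, and so
\[
 \ln T(v)=v-\tfrac12\ln v+c\log_2v+o(1).
\]
Thus $T(v)p(v)\asymp(\ln v)^c$. Writing $T=T(v)$, we obtain from \eqref{Hbd} that
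\[
 C^{-1}(\ln v)^ce^{-v\eta(T/2)}\le H(T,v)\le C(\ln v)^ce^{-v\eta(T)}.
\]

If $c>1+\kappa$, then $v\eta(T/2)\le(\kappa+o(1))\log_2v$. Hence $H(T,v)\ge3\ln v$
eventually, and $\K<\infty$.

If $c<1+\kappa$, we can find $\theta\ge0$, $\lambda\in(0,1)$, and $s_i\to\infty$ with
\[
 c-\lambda^2\theta<1\quad\text{and}\quad\eta(s_i)\ge\theta\log_3s_i/\log s_i .
\]
Let $i$ be large and $\lambda^2\log s_i\le v\le\lambda\log s_i$. Then $T\le s_i$, so
$v\eta(T)\ge\lambda^2\theta\log_2v$. It follows that $H(T,v)\le\frac12\ln v$ and
$\psi(H(T,v))\ge v^{-1/2}$. The contribution of this interval to \eqref{K} tends
to infinity with $i$. This proves \eqref{c2}.

We turn to \eqref{c1}. By \eqref{phi}, Theorem \ref{coupling}, and the
monotonicity of $Y^\pm$, the constant $c_1$ lies between the two quantities
\[
 \limsup_{t\to\infty}\frac{Y^\pm(t)-v_0(t)}{\log_3t}.
\]
We have $Y^\pm(t)>v_c(t)$ for arbitrarily large $t$ if and only if
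$Z_j>\gamma(t_j^\pm)v_c(t_j^\mp)$ for infinitely many $j$. These events are
independent, and $v_c(t_j^+)-v_c(t_j^-)\to0$. By \eqref{r}, the $j$th has
probability comparable to the value at $t=t_j^\pm$ of
\[
 f_c(t)\left[(\log t)^{1/2}(\log_2t)^c\right]^{-\eta(t)},\qquad\text{where}\quad
 f_c(t):=t^{-\gamma(t)}(\log_2t)^{-c}.
\]
When $\eta(t)\le1/\log_2t$, this value is comparable to $f_c(t)$. Otherwise both
are $O(t^{-1}(\log t)^{-2})$. So the probabilities are summable if and only if
$\sum_jf_c(t_j^\pm)<\infty$. Because $\gamma$ is non-increasing,
\[
 C^{-1}f_c(t_j^\pm)\le f_c(s)\le Cf_c(t_{j+1}^\pm)\qquad(t_j^\pm\le s\le t_{j+1}^\pm).
\]
Since $t_{j+1}^\pm-t_j^\pm\to\mu$, the sum converges exactly when
$\int^\infty f_c(t)\,dt$ does. The Borel--Cantelli lemmas and the substitution
$x=e^t$ now give \eqref{c1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $c_1$ is real, then $\limsup_nU_n/a(n)=1$ a.s. As $a$ increases to infinity,
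$\limsup_nS_n/(n^{1/2}a(n))=1$, and \eqref{Mart} yields \eqref{M}. If $c_2$ is also
real, then $\kappa<\infty$ by \eqref{c2}. But then
$f_c(t)\ge t^{-1}(\log_2t)^{-c-\kappa-1}$ ultimately. This is not integrable for
any $c$, so $c_1=\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
For sequences unbounded above, we must compare \eqref{K} with
\[
 \K_0:=\int_{1/2}^\infty\psi(T(v)p(v))\,dv .
\]
Suppose that \eqref{G} holds. Then $v\eta(s)\le C/\ln v$ for $s\ge e^{v/2}$, while
$e^{v/2}p(v)\le1$. Consequently, for large $v$ and all $t\ge0$,
\[
 0\le tp(v)-H(t,v)\le1+Ctp(v)/\ln v .
\]
By \eqref{obs}, $\K$ and $\K_0$ converge together.

Suppose that \eqref{G} fails. Then there are numbers $s_i$ with
\[
 s_{i+1}\ge2s_i,\qquad\ln s_i\ge10i,\qquad
 A_i:=\eta(e^{s_i})\,s_i\ln s_i\ge10i .
\]
Define $h_i$ by $s_i\psi(h_i)=i^{-2}$. Then $h_i$ increases, and
$\ln s_i\le h_i\le C\ln s_i$. Set $T_0(v):=h_i/p(v)$ for $s_{i-1}/2<v\le s_i/2$. This
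function is increasing and left-continuous. Therefore the sequence given for
large $n$ by $u_n:=\sup\{u:T_0(u^2/2)\le\ln n\}$ satisfies $T_0\le T\le T_0+1$
ultimately. It has $\K_0<\infty$, because $\sum_is_i\psi(h_i)<\infty$.

Now let $i$ be large and $s_i/4<v\le s_i/2$. Then $T(v)\le e^{s_i}$. Using
\eqref{Hbd}, $\gamma^{1/2}\le e^{\eta/2}$, and $1-e^{-y}\ge\frac12\min(y,1)$, we get
\[
 H(T(v),v)\le h_i\exp\left(-\frac{A_i}{5\ln s_i}\right)+1\le h_i-i+1 .
\]
Hence $\psi(H(T(v),v))\ge\frac12e^{i-1}\psi(h_i)$. This range of $v$ contributes at
least $e^{i-1}/(8i^2)$ to \eqref{K}, and so $\K=\infty$. The last sentence of the
theorem follows because the normal law satisfies \eqref{G}.
\end{proof}

\section{Proof of Theorem \ref{thm:conv}}

\subsection{The Converse}
We split a symmetric part off the walk, and observe that part at ladder times of
the remainder. The following estimate provides enough such times. Its
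ingredients are classical.

\begin{lemma}\label{ladder}
Let $A_1,A_2,\ldots$ be i.i.d., non-degenerate, and centered, and suppose that
$A_1$ satisfies \eqref{weak} with $\e\in(0,1)$. If
$\nu:=\inf\{k:A_1+\cdots+A_k>0\}$, then
\[
 \P\{\nu>n\}\le C\exp\left(-\tfrac14(\ln n)^\e\right)\qquad(n\ge1).
\]
\end{lemma}

\begin{proof}
Let $x:=n^{1/4}$ and $Q_k:=\sum_{i\le k}(A_i\wedge x)$. The steps of $Q$ have mean
$-m$, where
\[
 m:=\E[(A_1-x)^+]\le C\exp\left(-\tfrac14(\ln n)^\e\right).
\]
Put $\nu^+:=\inf\{k\ge1:Q_k>0\}$ and $\nu^-:=\inf\{k\ge1:Q_k\le0\}$. Then
$\nu\le\nu^+$. If $m=0$, then $\nu^+<\infty$ a.s. If $m>0$, duality gives
$\P\{\nu^+=\infty\}=1/\E[\nu^-]$; see Feller (1971, Section XII.2). By Wald's
identity, $m\E[\nu^-]=-\E[Q_{\nu^-}]\ge\E[A_1^-]>0$. In either case,
$\P\{\nu^+=\infty\}\le Cm$.

Among the $k$ cyclic shifts of the first $k$ steps, at most one has $\nu^+=k$.
Also, $0<Q_{\nu^+}\le x$. Therefore
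\[
 \P\{\nu^+=k\}\le k^{-1}\P\{0<Q_k\le x\}\le Cxk^{-3/2}.
\]
The last bound uses the Kolmogorov--Rogozin inequality (Petrov, 1975, Chapter
III): if every interval of length $\lambda$ is missed by one step with
probability at least $q$, then it contains $Q_k$ with probability at most
$C(kq)^{-1/2}$. Here $\lambda$ and $q$ can be chosen independently of $x\ge1$,
because $A_1$ takes both signs. Summing over $k>n$, we obtain
$\P\{\nu>n\}\le Cm+Cn^{-1/4}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}(i)]
We may assume that $\e<1$. If $c_2$ is real, then $\liminf_nU_n/a(n)=1$. The mean
of $\xi_1$ exists in $[-\infty,\infty)$, and the law of large numbers shows that it
must be zero. If the variance $s^2$ is finite, then $U_n/a(n)\to s$ by Theorem
\ref{coupling}, so $s=1$. It remains to show that $U_n/a(n)\to\infty$ a.s.\ when
the mean is zero and the variance is infinite.

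Take independent copies $\xi',\xi''$ of $\xi_1$, and a large number $L$. Define
\[
 D:=\tfrac12(\xi'-\xi'')\1_{\{|\xi'|\vee|\xi''|\le L\}},\qquad A:=\xi'-D .
\]
If $\varepsilon$ is an independent fair sign, then $A+\varepsilon D$ has the law of
$\xi_1$. So we may write $\xi_i=A_i+\varepsilon_iD_i$, using independent copies of
$(A,D,\varepsilon)$. We have $|D|\le L$, and $\beta^2:=\E[D^2]\to\infty$ as
$L\to\infty$. The variable $A$ satisfies the hypotheses of Lemma \ref{ladder}.

Let $n_j$ be the $(j!)^3$th strict ascending ladder time of $\sum_iA_i$. The gaps
between ladder times are independent copies of $\nu$. By Lemma \ref{ladder} and
the Borel--Cantelli lemma, the $m$th gap is eventually at most
$\exp((8\ln m)^{1/\e})$. Hence $\ln n_j\le j^{2/\e}$ eventually, that is,
\begin{equation}\label{anj}
 a(n_j)^2\le(4/\e)\ln j .
\end{equation}
Moreover, $n_j$ is a sum of $j^3$ positive i.i.d.\ variables, the first of which
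is $n_{j-1}$. So $\E[n_{j-1}/n_j]=j^{-3}$, and therefore $n_{j-1}/n_j=o(1/j)$ a.s.
Define
\[
 \Delta_j:=n_j^{-1/2}\sum_{n_{j-1}<i\le n_j}\varepsilon_iD_i .
\]
The LIL for $\sum_i\varepsilon_iD_i$, together with \eqref{anj}, shows that
$n_j^{-1/2}\sum_{i\le n_{j-1}}\varepsilon_iD_i\to0$. Since $\sum_{i\le n_j}A_i>0$, it
follows that $U_{n_j}\ge\Delta_j-o(1)$ a.s.

Condition on $\{(A_i,D_i)\}_{i\ge1}$. The $\Delta_j$ are then independent. Their
variances tend to $\beta^2$, and their summands are bounded by $L(j!)^{-3/2}$. By
the Berry--Esseen inequality, $\Delta_j>\beta(\ln j)^{1/2}$ has conditional
probability at least $j^{-2/3}$ for large $j$. The conditional probability that
this fails for all $j\in(J/2,J]$ is at most $\exp(-J^{1/3}/2)$, which is summable.
Thus $U_{n_J}\ge(\beta-o(1))(\ln J)^{1/2}$ a.s. Applying \eqref{anj} to $n_{J+1}$, we
conclude that $\liminf_nU_n/a(n)\ge\beta\e^{1/2}/2$. Now let $L\to\infty$.
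\end{proof}

\subsection{The Counterexample}
Rare large jumps, compensated by a negative drift, hold $U$ constant for a long
time. We choose that time so that $\phi_{-c}$ just catches up with $U$. To control
what happens afterwards we need a uniform lower bound.

\begin{lemma}\label{unif}
There is a universal $n_0$ with the following property. If $n\ge n_0$, \eqref{M}
holds, and $|\xi_1|\le n^{1/4}$, then
$\P\{U_n\le\frac12(\log_2n)^{1/2}\}\le2/\ln n$.
\end{lemma}

\begin{proof}
Let $q:=\lceil(\ln n)^2\rceil$, $J:=\lfloor(\ln n)^{3/4}\rfloor$, and
$n_j:=q^j\lceil n^{3/4}\rceil$. Then $n_J\le n$. By Chebyshev's inequality,
$|S_{n_{j-1}}|\le n_j^{1/2}$ for all $1\le j\le J$, outside an event of probability
$J/q\le1/\ln n$. The variables $(S_{n_j}-S_{n_{j-1}})/n_j^{1/2}$ are independent,
with variance $1-1/q$ and Berry--Esseen error $O(n^{-1/8})$. Each therefore
exceeds $(\log_2n)^{1/2}$ with probability at least $(\ln n)^{-2/3}$. The
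probability that none does is at most $\exp(-J(\ln n)^{-2/3})\le1/\ln n$. Outside
these two events, $U_n\ge(\log_2n)^{1/2}-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}(ii)]
The step will be $\xi:=\sum_{k\ge0}\zeta_k$, with independent summands. Here
$\zeta_0=\pm2$ with equal probabilities, and
\[
 \zeta_{k+1}:=N_k^{-1/2}\left(R_k\1_{E_{k+1}}-1\right),\qquad\P(E_{k+1})=1/R_k .
\]
Let $\xi^{(k)}:=\zeta_0+\cdots+\zeta_k$, and let $s_k^2\ge4$ be its variance. Write
$S^{(k)}$ and $U^{(k)}$ for the corresponding walk and maximum. All of these walks
are built from the same independent copies of $\{\zeta_k\}$. Non-integer time
indices are rounded down, and $\alpha_k:=1/(k+1)$.

Suppose that $\xi^{(k)}$ has been defined. For large $N$ define $R=R(N)$ by
\[
 \phi_{-c}(R)=s_k\phi_0(N),
\]
and use this pair to define $\zeta_{k+1}$. As $N\to\infty$ we have
$\log_2R\sim s_k^2\log_2N$. In particular,
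\begin{equation}\label{RN}
 N^4\le R,\qquad\ln R\le(\ln N)^{2s_k^2},\qquad\log_4R\sim\log_4N .
\end{equation}
We claim that the following hold with probability tending to one as $N\to\infty$:
\begin{enumerate}
\item[(a)] $U^{(k)}_{N^{1/2}}-2N^{-1/4}\ge\phi_{-c-\alpha_k}(R^3)$;
\item[(b)] $U^{(k)}_{N^2}\le\phi_{-c+\alpha_k}(\lfloor R^{1/2}\rfloor)$, and
 $S^{(k)}_n\le n^{3/4}$ for all $n>N^2$;
\item[(c)] $U^{(k+1)}_n\ge3a(n)$ for all $n\ge R^3$.
\end{enumerate}
Replacing $x$ by a fixed power of $x$ changes $\phi_{c'}(x)$ by $O(1/a(x))$, for
every fixed $c'$. So \eqref{DE}, applied to the bounded variable $\xi^{(k)}/s_k$,
shows that $U^{(k)}_{N^{1/2}}$ and $U^{(k)}_{N^2}$ both equal
$\phi_{-c}(R)+O_{\P}(1/a(R))$. On the other hand,
$\phi_{-c\pm\alpha_k}-\phi_{-c}=\pm\alpha_k\log_4/a$. This and the LIL give (a) and (b).

For (c), note that $s_{k+1}^2=s_k^2+(R-1)/N\to\infty$, and that
$|\xi^{(k+1)}|/s_{k+1}\le2R^{1/2}$ for large $N$. Apply Lemma \ref{unif} at the
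times $\lfloor R^3\rfloor^{2^l}$, $l\ge0$. Outside an event of probability
$O(1/\ln R)$, we obtain $U_n^{(k+1)}\ge\frac12s_{k+1}(\log_2n-\ln2)^{1/2}$ for all
$n\ge R^3$. This implies (c).

Now choose $N_k:=N\ge4$ and $R_k:=R(N_k)$, with $N_k$ so large that:
\begin{itemize}
\item the inequalities in \eqref{RN} hold, and $N_k\ge R_{k-1}^6$ if $k\ge1$;
\item (a)--(c) hold together with probability at least $1-2^{-k}$;
\item $x_k:=R_kN_k^{-1/2}$ satisfies $|\xi^{(k)}|+1\le x_k/2$ and
 $\e(x_k/2)\le1/(4s_k^2)$.
\end{itemize}
Then
\[
 d_k:=\sum_{i\ge k}N_i^{-1/2}\in[N_k^{-1/2},2N_k^{-1/2}].
\]
The series for $\xi$ converges a.s.\ and in $L^1$. We have $\xi\ge-3$,
$\E[\xi]=0$, and $\E[\xi^2]\ge\sup_ks_k^2=\infty$.

Only finitely many $E_i$ occur, a.s. If none does, then $|\xi|\le3$. If the last
to occur is $E_{k+1}$, then $x_k/2\le\xi\le2x_k\le R_k$. By \eqref{RN}, this event
contributes at most $2N_k^{-1/2}\exp((\ln N_k)^{1/2})$ to the expectation in
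Theorem \ref{thm:conv}(ii). These bounds are summable.

It remains to compute $c_2$. We always have $S_n\ge S_n^{(k)}-nd_k$. Equality holds
until the first step at which some $E_i$ with $i>k$ occurs. The probability of
such a step by time $R_k^{1/2}$ is at most $2R_k^{-1/2}$. So a.s., for all large
$k$, (a)--(c) hold and there is equality for $n\le R_k^{1/2}$.

For $n\le N_k^{1/2}$ we have $U_n\ge U_n^{(k)}-2N_k^{-1/4}$. Therefore (a) and (c)
give, for large $k$,
\begin{align*}
 U_n&\ge\phi_{-c-\alpha_k}(R_k^3)\ge\phi_{-c-\alpha_k}(n)
   &&(N_k^{1/2}\le n\le R_k^3),\\
 U_n&\ge3a(n)-2\ge\phi_{-c}(n)&&(R_k^3\le n\le N_{k+1}^{1/2}).
\end{align*}
Thus $c_2\le c$. In the other direction, (b) gives
$S_n\le n^{3/4}-nN_k^{-1/2}\le0$ for $N_k^2<n\le R_k^{1/2}$, while $S_n\le S_n^{(k)}$
for $n\le N_k^2$. Hence $U_n\le\phi_{-c+\alpha_k}(n)$ at $n=\lfloor R_k^{1/2}\rfloor$,
and $c_2\ge c$.
\end{proof}

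\section{Epilogue}

\subsection{A Universal Form of the Lower Envelope}
Although $c_2$ depends on the law of $\xi_1$, the dependence disappears on the
scale given by $\Lambda$. Under \eqref{M} alone,
\begin{equation}\label{univ}
 \limsup_{n\to\infty}\frac{\Lambda(n,U_n)-\log_3n}{\log_4n}=2\qquad\text{a.s.}
\end{equation}
To prove this, let $h_n:=\log_3n+\theta\log_4n$. The function $\Lambda(n,\cdot)$ is
continuous and strictly decreasing on $[1,\infty)$. For large $n$ we can thus
define $u_n\ge1$ by $\Lambda(n,u_n)=h_n$, and \eqref{Hbd} gives $u_n\sim a(n)$. If
$u$ is large and $n=n(u)$, then $u_{n-1}<u\le u_n$, so that
\[
 h_n\le\Lambda(n,u)\le\Lambda(n-1,u)+1\le h_{n-1}+1 .
\]
Consequently $H(T(v),v)=\ln v+\theta\log_2v+O(1)$, and the integrand in \eqref{K}
is comparable to $v^{-1}(\ln v)^{1-\theta}$. By Theorem \ref{thm:test},
$\Lambda(n,U_n)\ge h_n$ infinitely often if and only if $\theta\le2$. This proves
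\eqref{univ}.

\subsection{What Remains}
Theorems \ref{thm:c} and \ref{thm:conv}(i) identify every law that satisfies
\eqref{weak} and has a real constant $c_2$, and they give the value of that
constant. Theorem \ref{thm:conv}(ii) shows that new examples appear once the
exponent in \eqref{weak} is allowed to tend to zero. We have not classified
those examples.

\section*{References}
\begingroup\small
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}}
\item Darling, D. A. and P. Erd\H{o}s (1956). A limit theorem for the maximum of
normalized sums of independent random variables. \emph{Duke Math. J.}
\textbf{23}, 143--155.
\item Dierickx, G. and U. Einmahl (2018). A general Darling--Erd\H{o}s theorem in
Euclidean space. \emph{J. Theoret. Probab.} \textbf{31}, 1142--1165. Theorem
numbers refer to arXiv:1608.04549.
\item Einmahl, U. (1989). The Darling--Erd\H{o}s theorem for sums of i.i.d.\ random
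variables. \emph{Probab. Theory Related Fields} \textbf{82}, 241--257.
\item Feller, W. (1946). The law of the iterated logarithm for identically
distributed random variables. \emph{Ann. of Math.} \textbf{47}, 631--638.
\item Feller, W. (1971). \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, second edition. Wiley, New York.
\item Khoshnevisan, D. and D. A. Levin (2005). A coupling, and the
Darling--Erd\H{o}s conjectures. arXiv:math/0511429.
\item Khoshnevisan, D., D. A. Levin, and Z. Shi (2005). An extreme-value analysis
of the LIL for Brownian motion. \emph{Electron. Comm. Probab.} \textbf{10},
196--206.
\item Klass, M. J. (1984). The minimal growth rate of partial maxima.
\emph{Ann. Probab.} \textbf{12}, 380--389.
\item Klass, M. J. (1985). The Robbins--Siegmund series criterion for partial
maxima. \emph{Ann. Probab.} \textbf{13}, 1369--1370.
\item Martikainen, A. I. (1980). A converse to the law of the iterated logarithm
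for random walk. \emph{Teor. Veroyatnost. i Primenen.} \textbf{25}, 364--366.
English translation in \emph{Theory Probab. Appl.} \textbf{25}, 361--362.
\item Petrov, V. V. (1975). \emph{Sums of Independent Random Variables}.
Springer, Berlin.
\end{list}
\endgroup

\end{document}
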